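\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\bF}{{\boldsymbol F}}
\newcommand{\bG}{{\boldsymbol G}}
\newcommand{\HF}[1]{\operatorname{H}_{#1}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\xra}{\xrightarrow}

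\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{theorem}

\title[Doubling in arbitrary embedding dimension]{Artinian Gorenstein algebras of arbitrary embedding dimension obtained by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Artinian Gorenstein algebra, Macaulay inverse system, doubling, apolar scheme, free resolution}
\subjclass[2020]{Primary 13H10. Secondary 13C05, 13D02, 13E10, 14N07}

\begin{document}

\begin{abstract}
We prove that every standard graded Artinian Gorenstein algebra of socle degree three is a \emph{doubling} of a one-dimensional Cohen--Macaulay ring, in every embedding dimension $n$ and over every field. The ring can be chosen with multiplicity at most $2n$ or, over an infinite field of characteristic different from two, as the coordinate ring of a set of points. In characteristic zero we also obtain doublings in every socle degree, for all quadratic Artinian Gorenstein algebras and for all those whose Hilbert function is at most $n$ in the middle degree. In embedding dimensions three and four we determine the socle degrees for which a general complex algebra is a doubling.
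\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the structure of Artinian Gorenstein rings $Q/I$, where $Q=\kk[x_1,\dots,x_n]$ is a polynomial ring over a field and $I\subseteq(x_1,\dots,x_n)^2$ is a homogeneous ideal. One calls $I$ a \emph{doubling} of a grade $n-1$ perfect ideal $J\subset I$ when $I/J$ is a shift of the canonical module $\omega_{Q/J}$. A free resolution of $Q/I$ is then assembled from a resolution of $Q/J$ and its dual.

Macias Marques, Veliche, and Weyman \cite{MVW22} proved that $I$ is always a doubling when $n=4$, the socle degree is three, and $\kk$ is algebraically closed of characteristic zero. Their proof goes through a list of normal forms of cubics. El Khoury and Kustin \cite{EKK24} removed the hypotheses on the field, still for $n=4$ and socle degree three. Our goal is to remove the hypothesis on $n$, and to reach large classes of algebras of higher socle degree. Theorems \ref{thm: cubic} and \ref{thm: higher} together give the following.

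\begin{maintheorem}
Let $\kk$ be a field and $I\subseteq(x_1,\dots,x_n)^2$ a homogeneous ideal of $Q=\kk[x_1,\dots,x_n]$ such that $Q/I$ is Artinian Gorenstein of socle degree $s\geq3$. Assume that one of the following conditions holds:
\begin{enumerate}[$(a)$]
\item $s=3$;
\item $\kk$ is infinite, $\cha\kk\neq2$, and $I$ is quadratic or, more generally, contains a regular sequence of $n$ quadrics;
\item $\cha\kk=0$ and $\dim_\kk(Q/I)_{\lceil s/2\rceil}\leq n$;
\item $\kk$ is infinite, $s$ is odd, $s\leq 2n-3$, and the dual generator of $I$ is general.
\end{enumerate}
Then $I$ contains a homogeneous perfect ideal $J$ of grade $n-1$ for which there is an exact sequence of graded modules
\[
0\to\omega_{Q/J}(-s)\xra{\iota}Q/J\xra{\pi}Q/I\to0,
\]
with $\pi$ the natural surjection.

In case $(a)$ the ideal $J$ is generated by quadrics and cubics, and it can be chosen so that $Q/J$ has multiplicity at most $2n$. If moreover $\kk$ is infinite and $\cha\kk\neq2$, it can instead be chosen to be the ideal of a set of $\kk$-rational points of $\BP^{n-1}$.
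\end{maintheorem}

The proof uses no classification. To a hyperplane $U\subset Q_1$ one attaches a finite local scheme, the \emph{natural apolar scheme}, which Bernardi and Ranestad \cite{BR13} introduced to bound cactus ranks. We show that $I$ is a doubling of the ideal of this scheme as soon as the products of elements of $U$ span $Q/I$ in degree $\lceil s/2\rceil$. This gives $(b)$, $(c)$, and $(d)$. In socle degree three, for any hyperplane, either the natural apolar scheme is suitable or one variable can be split off at the cost of a scheme of length at most two. This gives $(a)$ by induction.

For $n=4$ and $s=3$ it is also shown in \cite{MVW22} that $J$ can be chosen quadratic, and so that the resulting resolution of $Q/I$ is minimal. Neither property survives in five variables. The next statement, which collects the results of Section \ref{limits}, records this and other limits of the Main Theorem.

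\begin{proposition*}
The following assertions hold.
\begin{enumerate}[$(a)$]
\item For every field and every $n\geq5$, some ideal $I$ with $s=3$ contains no quadratic ideal of grade $n-1$.
\item For $\kk=\BC$ and every odd $n\geq5$, there is an ideal $I$ with $s=3$ such that, whenever $I$ is a doubling of $J$, the multiplicity of $Q/J$ is at least $2n-3$ and, if $n\neq9$, the resulting resolution of $Q/I$ is not minimal.
\item For $\kk=\BC$ and $s\geq3$, the ideal with a general dual generator of degree $s$ is a doubling for $n=3$ if and only if $s\leq9$ or $s\in\{11,13\}$, and for $n=4$ if and only if $s\in\{3,4,5,7,9\}$.
\item For $\kk=\BR$ and $n=s=4$, some ideal $I$ is not a doubling.
\end{enumerate}
\end{proposition*}

Thus case $(a)$ of the Main Theorem becomes false if $3$ is replaced by any larger integer other than $5$, $7$, or $9$. We do not decide these three values.

The closest earlier result in arbitrary embedding dimension is due to Boij \cite[Theorem 3.4]{Boi99}; see also Martins and Mir\'o-Roig \cite{MM26} and Fagerstrom \cite{Fag26}. It produces a doubling when the dual generator is a sum of powers at points that impose independent conditions in degree $\lceil s/2\rceil$. Combined with the Alexander--Hirschowitz theorem, it covers a \emph{general} complex cubic, whereas case $(a)$ of the Main Theorem covers every cubic. It does not give case $(d)$, because for fixed $s\geq5$ and large $n$ a general form needs too many powers. Doublings were also known for binomial dual generators in three variables \cite[Corollary 6.4]{ADF25} and for connected sums of doublings \cite{ADG24}. For $n=s=4$ over $\BC$, every Betti table is realized by a doubling \cite[Proposition 2.18]{KKR21}. The example usually quoted of an ideal that is not a doubling is \cite[Example 2.19]{KKR21}; our negative results are independent of it.

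Section \ref{doubling} translates doubling into an orthogonality condition on a finite scheme. Section \ref{natural} proves the criterion for the natural apolar scheme. Socle degree three is treated in Section \ref{cubic} and higher socle degrees in Section \ref{higher}. Section \ref{limits} contains the negative results.

\section{Doubling}
\label{doubling}

Throughout, $\kk$ is a field, $Q=\kk[x_1,\dots,x_n]$ is standard graded with homogeneous maximal ideal $\fm$, and $\BP^{n-1}=\Proj Q$. For a graded module $M$ we write $\HF{M}(i)=\dim_\kk M_i$.

Let $\fD=\bigoplus_i\Hom_\kk(Q_i,\kk)$ be the divided power ring on the dual variables $X_1,\dots,X_n$. The ring $Q$ acts on it by $(g\circ F)(h)=F(gh)$. A non-zero $P\in\fD_1=\kk^n$ defines a point of $\BP^{n-1}$, and $P^{[i]}\in\fD_i$ is evaluation at $P$.

\begin{setup}
\label{setup}
Let $I\subseteq\fm^2$ be a homogeneous ideal such that $A=Q/I$ is Artinian Gorenstein of socle degree $s\geq3$, and set $t=\lceil s/2\rceil$. Let $F\in\fD_s$ be a dual generator of $I$, so that
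\[
I_i=\{g\in Q_i\mid F(gQ_{s-i})=0\}\quad\text{for all }i;
\]
see \cite[Lemma 2.14]{IK99}.
\end{setup}

\begin{definition}
\label{def: doubling}
Let $J\subset I$ be a homogeneous perfect ideal of grade $n-1$, and set $\omega_{Q/J}=\Ext^{n-1}_Q(Q/J,Q(-n))$. We say that $I$ is a \emph{doubling of $J$} if, for some integer $a$, there is an exact sequence of graded modules
\[
0\to\omega_{Q/J}(-a)\xra{\iota}Q/J\xra{\pi}Q/I\to0.
\]
Let $\bG$ be the graded minimal free resolution of $Q/J$. A shift of its dual resolves $\omega_{Q/J}(-a)$, and $\iota$ lifts to a chain map. The cone of this map is the \emph{doubling of $\bG$}. It is a free resolution of $Q/I$ with $i$th term $G_i\oplus G_{n-i}^*(-n-a)$; see \cite[Lemma 2.3]{MVW22}.
\end{definition}

\begin{chunk}
\label{schemes}
The homogeneous perfect ideals of grade $n-1$ are the saturated ideals $J_\Gamma$ of the non-empty finite subschemes $\Gamma\subseteq\BP^{n-1}$. Given $\Gamma$, we set
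\[
S=Q/J_\Gamma,\qquad B=H^0(\cO_\Gamma),\qquad T=\bigoplus_{i\in\BZ}H^0(\cO_\Gamma(i)),\qquad d=\dim_\kk B.
\]
We call $d$ the \emph{length} of $\Gamma$; it is the multiplicity of $S$. Line bundles on $\Gamma$ are trivial, so $T=B[\tau,\tau^{-1}]$ for some $\tau\in T_1$. We have $S\subset T$ and $T/S=H^1_\fm(S)$. By graded local duality \cite[Section 3.6]{BH93}, the module $\omega_S$ is the graded $\kk$-dual of $T/S$:
\begin{equation}
\label{eq: omega}
(\omega_S)_i=\Hom_\kk(T_{-i}/S_{-i},\kk).
\end{equation}

We call $\Gamma$ \emph{$i$-independent} if $S_i=T_i$, that is, if it imposes independent conditions on forms of degree $i$. This property passes to subschemes. It also passes from $i$ to $i+1$, as one sees by extending the field and multiplying by a linear form that vanishes nowhere on $\Gamma$.

We call $\Gamma$ \emph{apolar} to $E\in\fD_i$ if $E$ vanishes on $(J_\Gamma)_i$. If $\Gamma$ is apolar to $E$ and $\Gamma'$ is apolar to $E'\in\fD_i$, then $\Gamma\cup\Gamma'$ is apolar to $E+E'$. The empty scheme is apolar to $0$ and is $i$-independent for all $i$.
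\end{chunk}

The two lemmas below are routine consequences of \eqref{eq: omega}.

\begin{lemma}
\label{necessary}
In Setup \ref{setup}, assume that $I$ is a doubling of $J_\Gamma$. Then $\Gamma$ is Gorenstein and the shift $a$ equals $s$. If in addition $I_{s-t}=0$, then $\Gamma$ is $t$-independent.
\end{lemma}

\begin{proof}
The map $\iota$ becomes an isomorphism at each minimal prime of $S$, so $\Gamma$ is Gorenstein. By \eqref{eq: omega},
\[
\HF{A}(i)=\HF{S}(i)+\HF{S}(a-i)-d\quad\text{for all }i\in\BZ.
\]
The right side is invariant under $i\mapsto a-i$, whence $a=s$. If $I_{s-t}=0$, then $\HF{A}(s-t)=\HF{S}(s-t)$, and the formula gives $\HF{S}(t)=d$.
\end{proof}

\begin{lemma}
\label{criterion}
In Setup \ref{setup}, let $\Gamma$ be a finite scheme and $\varphi\colon T_s\to\kk$ a linear map whose composition with $Q_s\to T_s$ is $F$. Assume that for every $i\in\BZ$ the pairing
\[
T_i\times T_{s-i}\to\kk,\qquad(u,v)\mapsto\varphi(uv),
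\]
is perfect and satisfies $(S_{s-i})^\perp\subseteq S_i$. Then $I$ is a doubling of $J_\Gamma$.
\end{lemma}

\begin{proof}
The spaces $K_i=(S_{s-i})^\perp\subseteq T_i$ form a graded $S$-submodule $K$ of $T$. The map $u\mapsto\varphi(u\,\cdot\,)$ is $S$-linear and identifies $K_i$ with $\Hom_\kk(T_{s-i}/S_{s-i},\kk)$. Hence $K\cong\omega_S(-s)$ by \eqref{eq: omega}. A form $g\in Q_i$ maps into $K_i$ if and only if $F(gQ_{s-i})=0$, that is, if and only if $g\in I$. Therefore $J_\Gamma\subset I$ and $I/J_\Gamma=K\cap S=K$.
\end{proof}

For reduced schemes, the next statement is Boij's theorem \cite[Theorem 3.4]{Boi99}. The device of passing to a smallest apolar subscheme is borrowed from Buczy\'nska and Buczy\'nski \cite[Lemma 2.3]{BB14}.

\begin{proposition}
\label{independent}
In Setup \ref{setup}, if a $t$-independent finite scheme is apolar to $F$, then $I$ is a doubling of the ideal of one of its subschemes.
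\end{proposition}

\begin{proof}
Among the subschemes apolar to $F$, let $\Gamma$ have the least length. It is non-empty and $t$-independent. In particular $S_s=T_s$, so $F$ induces a map $\varphi\colon T_s\to\kk$. The ideal $\fb=\{b\in B\mid\varphi(bT_s)=0\}$ defines a subscheme of $\Gamma$, which is apolar to $F$ because $\varphi$ factors through $T_s/\fb T_s$. Thus $\fb=0$. As $T=B[\tau,\tau^{-1}]$, all the pairings in Lemma \ref{criterion} are perfect.

If $i\geq t$, then $(S_{s-i})^\perp\subseteq T_i=S_i$. If $i<t$, then $s-i\geq t$, so $(S_{s-i})^\perp=0$. Lemma \ref{criterion} now applies.
\end{proof}

\section{Doubling of the natural apolar scheme}
\label{natural}

We now give a criterion that is valid over every field and in every socle degree. The scheme it produces need not be $t$-independent.

\begin{theorem}
\label{thm: hyperplane}
In Setup \ref{setup}, let $U\subset Q_1$ be a subspace of dimension $n-1$ and $R=\kk[U]\subset Q$. If the map $R_t\to A_t$ is surjective, then $I$ is a doubling of an ideal that is primary to $UQ$.
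\end{theorem}

The ideal is given by the following construction, which comes from \cite{BR13}. It is studied further in \cite{BJMR18} and \cite{BOT23}.

\begin{setup}
\label{natural setup}
Let $F\in\fD_s$ be non-zero, $U\subset Q_1$ a subspace of dimension $n-1$, and $x\in Q_1\setminus U$. Set $R=\kk[U]$, so that $Q=R[x]$. Define a linear map $f\colon R\to\kk$ by setting, for $g\in R_i$,
\[
f(g)=\begin{cases}F(x^{s-i}g)&\text{if }i\leq s,\\0&\text{if }i>s.\end{cases}
\]
Set
\[
\fa=\{g\in R\mid f(gR)=0\}\qquad\text{and}\qquad B=R/\fa.
\]
The ideal $\fa$ is proper and contains $R_{>s}$, so $B$ is a finite local $\kk$-algebra. By construction, $(b,b')\mapsto f(bb')$ is a perfect pairing on $B$. Let $B_{\leq i}$ be the image of $R_{\leq i}$ in $B$; it is zero for $i<0$.

Identify the chart $x\neq0$ of $\BP^{n-1}$ with $\Spec R$ by setting $x=1$, and let $\Gamma=\Spec B$. The ideal $J_\Gamma$ is the homogenization of $\fa$ with respect to $x$, and it is primary to $UQ$. In the notation of \ref{schemes},
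\[
T_i=x^iB\qquad\text{and}\qquad S_i=x^iB_{\leq i}.
\]
The map $\varphi\colon T_s\to\kk$ given by $\varphi(x^sb)=f(b)$ induces $F$ on $Q_s$. In particular, $\Gamma$ is apolar to $F$.
\end{setup}

\begin{remark}
\label{propagate}
If $R_i\to A_i$ is surjective for some $i\geq1$, then so is $R_{i+1}\to A_{i+1}$. Indeed, computing with images in $A$, we have
\[
A_{i+1}=A_1R_i=UA_1R_{i-1}\subseteq UA_i=UR_i.
\]
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm: hyperplane}]
Choose any $x\in Q_1\setminus U$ and use Setup \ref{natural setup}. By Lemma \ref{criterion} it suffices to prove that
\begin{equation}
\label{eq: perp}
(B_{\leq s-i})^\perp\subseteq B_{\leq i}\quad\text{for all }i\in\BZ.
\end{equation}
Taking orthogonal complements exchanges the inclusions for $i$ and $s-i$, so we may assume $s-i\geq t$. If $i<0$, then $B_{\leq s-i}=B$ and the left side is zero. Assume therefore that $0\leq i\leq s-t$.

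Let $g\in R$ satisfy $f(gR_{\leq s-i})=0$, and let $g_0,g_1,\dots$ be its homogeneous components. Set
\[
g'=g_0+\dots+g_i,\qquad g''=g-g',\qquad G=\sum_{j=0}^ix^{i-j}g_j\in Q_i.
\]
The definition of $f$ gives
\begin{align}
f(g'h)&=F(x^{s-i-j}Gh)&&\text{for }h\in R_j\text{ with }j\leq s-i,\label{eq: low}\\
f(g''h)&=0&&\text{for }h\in R_j\text{ with }j\geq s-i.\label{eq: high}
\end{align}
For $j=s-i$ both formulas apply, so $F(Gh)=f(gh)=0$ for all $h\in R_{s-i}$. By Remark \ref{propagate} we have $Q_{s-i}=R_{s-i}+I_{s-i}$, and hence $F(GQ_{s-i})=0$.

Now \eqref{eq: low} shows that $f(g'R_{\leq s-i})=0$, and therefore $f(g''R_{\leq s-i})=0$. Together with \eqref{eq: high}, this says that $g''\in\fa$. So $g$ and $g'$ have the same class in $B$, and this class lies in $B_{\leq i}$. This proves \eqref{eq: perp}.
\end{proof}

\section{Structure of Gorenstein ideals of socle degree 3}
\label{cubic}

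Here we prove case $(a)$ of the Main Theorem.

\begin{theorem}
\label{thm: cubic}
In Setup \ref{setup}, assume that $s=3$.
\begin{enumerate}[$(a)$]
\item The ideal $I$ is a doubling of an ideal $J$ such that $Q/J$ has multiplicity at most $2n$.
\item If $\kk$ is infinite and $\cha\kk\neq2$, then $I$ is a doubling of the ideal $J$ of a set of at most $\binom{n+1}{2}$ rational points.
\end{enumerate}
In both cases $\reg Q/J\leq2$, and $J$ is generated by quadrics and cubics.
\end{theorem}

Theorem \ref{thm: hyperplane} alone does not suffice. For instance, if $A=\kk[x,y,z]/(x^2,y^2,z^2)$ and $\cha\kk=2$, then $R_2\to A_2$ has rank one for every $U$. We argue instead by induction on $n$, and for this reason Propositions \ref{short scheme} and \ref{reduced scheme} are stated for all cubics, including those annihilated by a linear form. The inductive step uses the following standard instance of the Horace method.

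\begin{lemma}
\label{glue}
Let $x$ be a non-zero linear form. Let $\Gamma'$ be a $2$-independent finite subscheme of the hyperplane $V(x)$, and $Z$ a $1$-independent finite scheme disjoint from $V(x)$. Then $\Gamma'\cup Z$ is $2$-independent.
\end{lemma}

\begin{proof}
Consider the map $Q_2\to H^0(\cO_{\Gamma'}(2))\oplus H^0(\cO_Z(2))$. Its first component is surjective, and it sends $xQ_1$ onto the second summand.
\end{proof}

In characteristic zero, the existence of an apolar scheme of length at most $2n$ is proved in \cite{BR13}. The point of the next result is that the scheme can be taken $2$-independent.

\begin{proposition}
\label{short scheme}
Over any field, every $F\in\fD_3$ has a $2$-independent apolar finite scheme of length at most $2n$.
\end{proposition}

\begin{proof}
For $n=1$ take the point $\BP^0$. Let $n\geq2$, fix any subspace $U\subset Q_1$ of dimension $n-1$, and set $R=\kk[U]$.

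\textbf{Case 1.} \emph{There is $x\in Q_1\setminus U$ with $F(xR_2)=0$.} Let $F'\in\fD_3$ agree with $F$ on $R_3$ and vanish on $xQ_2$. It is a cubic for the polynomial ring $Q/(x)$. By induction it has a $2$-independent apolar scheme $\Gamma'\subseteq V(x)$ of length at most $2n-2$.

The subspace $U_0=\{u\in U\mid F(x^2u)=0\}$ has codimension at most one in $U$. The cubic $F-F'$ vanishes on $R_3+xR_2+x^2U_0$, which is the degree three component of the ideal $U_0Q+R_2Q$. The quotient of $Q$ by this ideal is isomorphic to $\kk[x]$ or to $\kk[x,y]/(y^2)$. So the ideal is saturated, and it defines a $1$-independent scheme $Z$ of length at most two that is disjoint from $V(x)$ and apolar to $F-F'$. By Lemma \ref{glue}, the scheme $\Gamma'\cup Z$ has the required properties.

\textbf{Case 2.} \emph{We have $F(vR_2)\neq0$ for all $v\in Q_1\setminus U$.} Choose $x\in Q_1\setminus U$ and let $\Gamma=\Spec B$ be the apolar scheme of Setup \ref{natural setup}. Let $g=g_0+g_1+\cdots\in R$ satisfy $f(gR_{\leq2})=0$. For every $h\in R_2$ we have
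\[
0=f(gh)=F\bigl((g_0x+g_1)h\bigr).
\]
Hence $g_0x+g_1\in U$, that is, $g_0=0$. Then $gR_{\geq3}\subseteq R_{\geq4}$ is also killed by $f$, so $g\in\fa$. Thus $(B_{\leq2})^\perp=0$. It follows that $B_{\leq2}=B$, which means that $\Gamma$ is $2$-independent.

Let $\fn$ be the maximal ideal of $B$. Since $\fn^4=0$, we have $\fn^2\subseteq(\fn^2)^\perp$. Therefore $\dim_\kk\fn^2\leq\dim_\kk B/\fn^2\leq n$, and $\dim_\kk B\leq2n$.
\end{proof}

The next proof decomposes a derivative of $F$ and then integrates, as in the bound for the Waring rank given by Bia{\l}ynicki-Birula and Schinzel \cite{BS08}.

\begin{proposition}
\label{reduced scheme}
If $\kk$ is infinite and $\cha\kk\neq2$, then every $F\in\fD_3$ has a $2$-independent apolar finite set of rational points.
\end{proposition}

\begin{proof}
We first note a fact from linear algebra. Let $b$ be a non-degenerate symmetric bilinear form on a finite-dimensional space $V$, and let $0\neq v\in V$. Then $V$ has an orthogonal basis in which no coordinate of $v$ is zero. This is clear if $\dim V=1$. Otherwise, the hypotheses on $\kk$ allow us to choose $e\notin\kk v$ with $b(e,e)\neq0$ and $b(e,v)\neq0$. Both components of $v$ in $V=\kk e\oplus e^\perp$ are non-zero, and we conclude by induction applied to $e^\perp$.

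We now use induction on $n$. The cases $n=1$ and $F=0$ are clear. Otherwise, since squares span $Q_2$, there is $x\in Q_1$ with $x^2\circ F\neq0$. So $x$ is not in the radical of the form $b(u,v)=F(xuv)$ on $Q_1$. Apply the fact above to the class of $x$ modulo this radical. We obtain linearly independent $P_1,\dots,P_r\in\fD_1$ and scalars $c_i$ such that
\[
x\circ F=\sum_{i=1}^rc_iP_i^{[2]}\qquad\text{and}\qquad P_i(x)\neq0\ \text{ for all }i.
\]
The points $P_i$ form a $1$-independent set $Z$ disjoint from $V(x)$. The cubic
\[
F'=F-\sum_{i=1}^rc_iP_i(x)^{-1}P_i^{[3]}
\]
satisfies $x\circ F'=0$. By induction, it has a $2$-independent apolar set of rational points $\Gamma'\subseteq V(x)$. The set $\Gamma'\cup Z$ is apolar to $F$, and it is $2$-independent by Lemma \ref{glue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: cubic}]
Here $t=2$. Apply Proposition \ref{independent} to the scheme given by Proposition \ref{short scheme} in case $(a)$, and by Proposition \ref{reduced scheme} in case $(b)$. We find that $I$ is a doubling of $J=J_\Gamma$ for a subscheme $\Gamma$, which is again $2$-independent. In case $(a)$ its length is at most $2n$. In case $(b)$ it consists of at most $\dim_\kk Q_2$ reduced rational points.

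Since $H^0_\fm(S)=0$ and $H^1_\fm(S)_i=0$ for $i\geq2$, we have $\reg S\leq2$. Hence $J$ is generated in degrees at most three, and $J_1\subseteq I_1=0$.
\end{proof}

\begin{corollary}
\label{cor: resolution}
In Theorem \ref{thm: cubic}, set $a_i=\beta_{i,i+1}(Q/J)$ and $b_i=\beta_{i,i+2}(Q/J)$. Then $Q/I$ has a graded free resolution $\bF$ of length $n$ with $F_0=Q$, $F_n=Q(-n-3)$, and
\[
F_i=Q(-i-1)^{a_i+b_{n-i}}\oplus Q(-i-2)^{b_i+a_{n-i}}\qquad\text{for }1\leq i\leq n-1.
\]
\end{corollary}

\begin{proof}
Since $J\subseteq\fm^2$ and $\reg Q/J\leq2$, the minimal resolution $\bG$ of $Q/J$ has $G_i=Q(-i-1)^{a_i}\oplus Q(-i-2)^{b_i}$ for $1\leq i\leq n-1$. Take for $\bF$ the doubling of $\bG$.
\end{proof}

\section{Structure of Gorenstein ideals of higher socle degree}
\label{higher}

The remaining cases of the Main Theorem are applications of Theorem \ref{thm: hyperplane}.

\begin{theorem}
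\label{thm: higher}
In Setup \ref{setup}, assume that $\kk$ is infinite. The ideal $I$ is a doubling in each of the following cases:
\begin{enumerate}[$(a)$]
\item $\cha\kk\neq2$ and $I$ contains a regular sequence of $n$ quadrics;
\item $\cha\kk=0$ and $\HF{A}(t)\leq n$;
\item $s$ is odd, $s\leq2n-3$, and $F$ lies in a certain non-empty Zariski open subset of $\fD_s$.
\end{enumerate}
\end{theorem}

Case $(a)$ includes all quadratic ideals, and so all Koszul algebras $A$. Case $(b)$ includes all algebras with Hilbert function $(1,n,n,\dots,n,1)$, as well as non-unimodal ones such as those with Hilbert function $(1,13,12,13,1)$.

The three propositions below supply the required hyperplane. In each of them, $U$ denotes a subspace of $Q_1$ of dimension $n-1$, and $R=\kk[U]$.

\begin{proposition}
\label{quadrics}
In case $(a)$ of Theorem \ref{thm: higher}, there is $U$ such that $R_2\to A_2$ is surjective.
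\end{proposition}

\begin{proof}
Let $q_1,\dots,q_n\in I_2$ be a regular sequence. Then $Q$ is free of rank $2^n$ over $\kk[q_1,\dots,q_n]$. The extension of fraction fields has degree $2^n$, so it is separable. Hence the Jacobian determinant of $q_1,\dots,q_n$ is a non-zero polynomial. As $\kk$ is infinite, after a linear change of variables it does not vanish at $(1,0,\dots,0)$.

Let $U$ be the span of $x_2,\dots,x_n$, and write
\[
q_i\equiv x_1\sum_{j=1}^nc_{ij}x_j\pmod{R_2}.
\]
The value of the Jacobian determinant at $(1,0,\dots,0)$ is $2\det(c_{ij})$. Thus the $q_i$ span $Q_2/R_2$, and $Q_2=R_2+I_2$.
\end{proof}

\begin{chunk}
\label{bertini}
We recall Bertini's theorem on reducible linear systems; see \cite{Kle98}. Let $W$ be a space of forms of the same degree over an algebraically closed field of characteristic zero. If the members of $W$ have no common factor and all the non-zero ones are reducible, then there is a pencil of forms such that every member of $W$ is a product of members of the pencil.
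\end{chunk}

\begin{proposition}
\label{small middle}
In case $(b)$ of Theorem \ref{thm: higher}, if $n\geq3$, there is $U$ such that $R_t\to A_t$ is surjective.
\end{proposition}

\begin{proof}
Identify $E\in\fD_i$ with the polynomial function $u\mapsto E(u^i)/i!$ on $Q_1$. Then $\fD$ is a polynomial ring on which $Q$ acts by differentiation. The space $W=Q_{s-t}\circ F\subseteq\fD_t$ is the dual of $A_t$, so $\dim W\leq n$. Let $U=\Ker X$ with $0\neq X\in\fD_1$. A form $E\in\fD_t$ kills $R_t$ if and only if $X$ divides $E$. We must therefore find a linear form $X$ that divides no non-zero member of $W$.

Over the algebraic closure of $\kk$, consider the closed set
\[
\Sigma=\{([X],[E])\in\BP(\fD_1)\times\BP(W)\mid X\text{ divides }E\}.
\]
Its image in $\BP(\fD_1)$ is closed. If this image is proper, then it misses a $\kk$-rational point and we are done. So we may assume that $\kk$ is algebraically closed and that some irreducible component $\Sigma_0$ of $\Sigma$ maps onto $\BP(\fD_1)$. We derive a contradiction.

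First, we show that $W=G\,\fD_1$ for a form $G$. The map $\Sigma_0\to\BP(W)$ has finite fibers, and $\dim\Sigma_0\geq n-1\geq\dim\BP(W)$. Hence this map is surjective and $\dim W=n$. Write $W=GW'$, where the members of $W'$ have no common factor. At a general point of $\Sigma_0$ the form $X$ does not divide $G$, so it divides $E/G$. The latter is a closed condition, so it holds on all of $\Sigma_0$. Thus every member of $W'$ has a linear factor, and every linear form divides a non-zero member of $W'$.

If the members of $W'$ had degree at least two, then by \ref{bertini} every linear form would divide a non-zero member of a fixed pencil. The linear factors of the members of a pencil form a subset of $\BP(\fD_1)$ of dimension at most one, while $n-1\geq2$. Hence $W'=\fD_1$, and $\deg G=t-1\geq1$.

Next, let $g$ be an irreducible form, let $c\geq1$, and let $E$ be a form of positive degree whose first derivatives are all divisible by $g^c$. Then $g^{c+1}$ divides $E$. Indeed, Euler's formula gives $E=g^cE_1$. Differentiating shows that $g$ divides $E_1\,\partial g/\partial X_i$ for all $i$, so $g$ divides $E_1$.

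All derivatives of $F$ of order $s-t$ are divisible by $G$. Applying the last observation $s-t$ times, we find that $GG_0^{s-t}$ divides $F$, where $G_0$ is the product of the distinct irreducible factors of $G$. Comparing degrees gives
\[
(s-t)(\deg G_0-1)\leq1.
\]
If $\deg G_0\geq2$, then $t\geq3$ and so $s-t\geq2$, which violates this inequality. Hence $G_0$ is linear, and $F=G_0^{s-1}L$ for a linear form $L$. Since $n\geq3$, some non-zero element of $Q_1$ annihilates $F$. This contradicts $I\subseteq\fm^2$.
\end{proof}

\begin{proposition}
\label{general odd}
Let $\kk$ be infinite, let $s=2t-1$ with $2\leq t\leq n-1$, and fix $U$. For $F$ in a non-empty open subset of $\fD_s$, the ideal $I=\Ann_QF$ lies in $\fm^2$ and $R_t\to(Q/I)_t$ is surjective.
\end{proposition}

\begin{proof}
Set $N=\dim_\kk Q_{t-1}$. Consider the open set of those $F$ for which the pairing
\[
Q_{t-1}\times R_t\to\kk,\qquad(g,h)\mapsto F(gh),
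\]
has rank $N$. For such $F$ we have $I_{t-1}=0$, and $R_t$ maps onto $\Hom_\kk(Q_{t-1},\kk)\cong(Q/I)_t$. It remains to see that the set is non-empty. We have
\[
\dim_\kk R_t=\binom{n+t-2}{t}=\frac{n-1}{t}\,N\geq N.
\]
So evaluation at general $P_1,\dots,P_N\in\kk^n$ maps both $Q_{t-1}$ and $R_t$ onto $\kk^N$. For $F=\sum_iP_i^{[s]}$ the pairing is $(g,h)\mapsto\sum_ig(P_i)h(P_i)$, which has rank $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: higher}]
If $n\leq2$, then $I$ is a complete intersection, and it is a doubling of the ideal generated by all but one of its minimal generators. If $n\geq3$, then Propositions \ref{quadrics}, \ref{small middle}, and \ref{general odd}, together with Remark \ref{propagate}, provide in each case a subspace $U$ for which $R_t\to A_t$ is surjective. Now apply Theorem \ref{thm: hyperplane}.
\end{proof}

\section{Limits of the doubling construction}
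\label{limits}

We first show that, in Theorem \ref{thm: cubic}, cubic generators of $J$ cannot be avoided once $n\geq5$. The example is Perazzo's cubic plus a sum of cubes.

\begin{example}
\label{perazzo}
Let $\kk$ be any field, $n\geq5$, and
\[
F=X_1^{[2]}X_3+X_1X_2X_4+X_2^{[2]}X_5+X_6^{[3]}+\dots+X_n^{[3]}.
\]
The forms $x_i\circ F$ are linearly independent, so $I=\Ann_QF$ lies in $\fm^2$. They include $X_1^{[2]}$, $X_1X_2$, and $X_2^{[2]}$, so no quadric of $I$ involves $x_1^2$, $x_1x_2$, or $x_2^2$. Thus $I_2\subset(x_3,\dots,x_n)$, and every quadratic ideal contained in $I$ has grade at most $n-2$.
\end{example}

Next we compare the linear syzygies of $I$ and $J$, a method used for sums of powers by Ranestad and Schreyer \cite{RS00}.

\begin{chunk}
\label{voisin}
Let $\kk=\BC$ and $n=2p+1\geq5$. Let $A=Q/I$ be the quotient of the canonical ring of a general curve of genus $n+2$ by two general linear forms. It is Gorenstein with Hilbert function $(1,n,n,1)$. Voisin's theorem \cite{Voi05} states that a general canonical curve of genus $2k+1$ has $\beta_{k,k+1}=0$. Hence $\beta_{p+1,p+2}(A)=0$, and by Gorenstein duality $\beta_{p,p+2}(A)=0$.
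\end{chunk}

\begin{proposition}
\label{lower bound}
Let $I$ be as in \ref{voisin}, and assume that $I$ is a doubling of $J$. Then $Q/J$ has multiplicity at least $2n-3$. If $n\neq9$, the doubling of the minimal resolution of $Q/J$ is not minimal.
\end{proposition}

\begin{proof}
Set $S=Q/J$ and write its multiplicity as $n+r$. By Lemma \ref{necessary}, we have $\reg S\leq2$, and $S$ has Hilbert function $(1,n,n+r,n+r,\dots)$. Hence
\[
\sum_{i,j}(-1)^i\beta_{i,j}(S)z^j=(1+2pz+rz^2)(1-z)^{2p}.
\]
Since $J_1=0$, the space $\Tor^Q_{p+1}(S,\kk)_{p+2}$ is the kernel of the Koszul map
\[
\textstyle\bigwedge^pQ_1\otimes J_2\to\bigwedge^{p-1}Q_1\otimes Q_3.
\]
The same holds for $I$, so $\beta_{p+1,p+2}(S)\leq\beta_{p+1,p+2}(A)=0$. The coefficient of $z^{p+2}$ now gives
\begin{align*}
\beta_{p,p+2}(S)&=\binom{2p}{p+2}-2p\binom{2p}{p+1}+r\binom{2p}{p}\\
&=\binom{2p}{p}\left(r-(2p-3)-\frac{6}{p+2}\right).
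\end{align*}
This number is non-negative, so $r\geq2p-2=n-3$. If the doubled resolution is minimal, then $\beta_{p,p+2}(S)\leq\beta_{p,p+2}(A)=0$. Then $p+2$ divides $6$, which forces $p=4$ and $n=9$.
\end{proof}

\begin{chunk}
\label{AH}
Let $\kk=\BC$, $n\in\{3,4\}$, and $s\geq3$. We use two known results.
\begin{enumerate}[(1)]
\item Let $\rho$ be the least integer such that the sums of $\rho$ powers $P^{[s]}$ are dense in $\fD_s$. By Alexander and Hirschowitz \cite{AH95}, we have $\rho=\lceil\frac1n\dim_\kk Q_s\rceil$, except that for $s=4$ one has $\rho=6$ if $n=3$ and $\rho=10$ if $n=4$.
\item Every finite Gorenstein subscheme of $\BP^{n-1}$ is a flat limit of reduced subschemes, because $n-1\leq3$; see \cite{CN09} and \cite{BB14}.
\end{enumerate}
\end{chunk}

\begin{proposition}
\label{classification}
Let $\kk=\BC$, $s\geq3$, and $I=\Ann_QF$ with $F\in\fD_s$ general.
\begin{enumerate}[$(a)$]
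\item For $n=3$, the ideal $I$ is a doubling if and only if $s\leq9$ or $s\in\{11,13\}$.
\item For $n=4$, the ideal $I$ is a doubling if and only if $s\in\{3,4,5,7,9\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $N=\dim_\kk Q_t$. We claim that $I$ is a doubling if and only if $\rho\leq N$.

If $\rho\leq N$, then the map $(P_1,\dots,P_N)\mapsto\sum_iP_i^{[s]}$ is dominant. It remains dominant on the dense open set of $t$-independent $N$-tuples, so Proposition \ref{independent} applies to a general $F$.

Conversely, assume that $I$ is a doubling of $J_\Gamma$. As $F$ is general, $I_{s-t}=0$. By Lemma \ref{necessary}, the scheme $\Gamma$ is Gorenstein and $t$-independent, so its length $d$ is at most $N$. By \ref{AH}(2), it is the limit of a flat family of reduced schemes $\Gamma_\lambda$. Since $\Gamma$ is $s$-independent, the spaces of forms in $\fD_s$ to which the members of the family are apolar form a vector bundle of rank $d$ near $\Gamma$. Hence $F$ is a limit of sums of at most $N$ powers. As $F$ is general, $\rho\leq N$. This proves the claim.

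For $s=4$ we have $\rho=N$. For $s\neq4$, by \ref{AH}(1), the inequality $\rho\leq N$ reads $\dim_\kk Q_s\leq n\dim_\kk Q_t$, which simplifies as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
&s=2t&s=2t-1\\
\hline
n=3&t\leq4&t^2-7t-6\leq0\\
n=4&2t^2-2t-9\leq0&t^2-4t-6\leq0.
\end{array}
\]
For $n=3$ the solutions are the even $s\leq8$ and the odd $s\leq13$. For $n=4$ they are the even $s\leq4$ and the odd $s\leq9$.
\end{proof}

Finally, Theorem \ref{thm: cubic}$(a)$ does not extend to socle degree four. The obstruction below is the non-existence of ten equiangular lines in $\BR^4$. Its relation to sums of fourth powers is classical, see \cite{Rez92}, and the closing eigenvalue argument is due to Neumann, see \cite{LS73}. The example relies on positivity and says nothing about the complex case.

\begin{example}
\label{real}
Let $\kk=\BR$ and $n=4$, and let $F\in\fD_4$ be integration against the standard Gaussian measure on $\BR^4$. If $g,h\in Q_2$ have symmetric matrices $M$ and $M'$, then
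\begin{equation}
\label{eq: gauss}
F(gh)=\operatorname{tr}(M)\operatorname{tr}(M')+2\operatorname{tr}(MM').
\end{equation}
This pairing is positive definite, so $I=\Ann_QF$ has $I_2=0$. We show that $I$ is not a doubling.

Suppose that it is a doubling of $J_\Gamma$. By Lemma \ref{necessary} we have $T_2=S_2=Q_2$, so $d=10$. Moreover, $F$ induces a map $\varphi\colon T_4\to\BR$ with $\varphi(b^2\tau^4)>0$ for all non-zero $b\in B$. Hence $B$ is reduced and has no factor $\BC$. Thus $\Gamma$ consists of ten real points, and $F=\sum_{i=1}^{10}c_iP_i^{[4]}$ with unit vectors $P_i\in\BR^4$.

Let $g_i$ be the quadric with matrix $\frac12\bigl(P_iP_i^{\mathsf T}-\frac16\mathrm{Id}\bigr)$. By \eqref{eq: gauss}, we have $F(g_ih)=h(P_i)$ for all $h\in Q_2$. Let $\ell_i\in Q_2$ take the value $1$ at $P_i$ and $0$ at the other nine vectors. Then $F(\ell_ih)=c_ih(P_i)$, so $\ell_i=c_ig_i$. Therefore $g_i(P_j)=0$ for $i\neq j$, that is, $\langle P_i,P_j\rangle^2=\frac16$.

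The Gram matrix of $P_1,\dots,P_{10}$ is thus $\mathrm{Id}+C/\sqrt6$, where $C$ is a symmetric integer matrix. It has rank at most four, so $-\sqrt6$ is an eigenvalue of $C$ of multiplicity at least six. The same is then true of its conjugate $\sqrt6$, which is impossible for a $10\times10$ matrix.
\end{example}

\end{document}
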